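\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\tF}{\widetilde{F}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\vol}{vol}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title{K-stability of Fano schemes of linear spaces}
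\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the variety of linear spaces of a fixed dimension on a general hypersurface of fixed degree $d\geq 3$ is K-stable once the dimension of the hypersurface is large. In particular, the Fano variety of lines on a general cubic of large dimension is K\"ahler-Einstein. We also prove K-semistability for general zero loci of a wide class of homogeneous bundles on Grassmannians. The proof combines slope estimates on K-semistable cones, boundedness of Fano varieties, and the small subalgebra theorem of Ananyan-Hochster.
\end{abstract}

\maketitle

\section{Introduction}

A Fano manifold carries a K\"ahler-Einstein (KE) metric exactly when it is K-polystable \cite{CDS15, Tia15}. K-stability and K-semistability are open conditions \cite{BLX22, LXZ22}, so the first question about a deformation family of Fano manifolds is whether its general member is K-stable. The answer can be negative even in Picard number one: the linear sections of $\Gr(2,5)$ of dimensions $4$ and $5$ are K-unstable \cite{Fuj17}.

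In arbitrary dimension, most of the work on this question concerns complete intersections. General hypersurfaces, and some complete intersections, are treated by finding a member which is a Galois cover of a simpler variety \cite{Tia00, AGP06, Zhu21}. We refer to \cite{XZ26a} for the basic problems, and to \cite{CDG26, LX26} for recent progress. The next natural source of Fano manifolds consists of zero loci of homogeneous vector bundles on Grassmannians. The classical examples are the \emph{Fano schemes} $F_{k-1}(W)\subset \Gr(k,N)$, which parametrize the $(k-1)$-planes on a complete intersection $W\subset\bP^{N-1}$. Here the covering method does not apply directly, since the quotient of the Fano scheme of a Fermat hypersurface by its diagonal symmetries is no longer a projective space. As far as we know, the existence of KE metrics was open even for the Fano varieties of lines on general cubics of dimension at least $5$.

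In this paper, we answer the question for Fano schemes of hypersurfaces of large dimension. The proof also covers complete intersections of distinct degrees.

\begin{thm}\label{thm:main}
Fix integers $k\geq 2$ and $2\leq d_1<\cdots<d_s$ with $d_s\geq 3$. Then there exists $N_0$ such that for every $N\geq N_0$, the Fano scheme $F_{k-1}(W)$ of a general complete intersection $W\subset\bP^{N-1}$ of multidegree $(d_1,\dots,d_s)$ is a K-stable Fano manifold. In particular, it admits a KE metric.
\end{thm}

The variety of lines on a smooth cubic $n$-fold is of general type for $n=3$, hyperk\"ahler for $n=4$, and Fano for $n\geq 5$. For the last case we obtain the following.

\begin{cor}\label{cor:cubic}
For all sufficiently large $n$, the Fano variety of lines on a general cubic $n$-fold is K-stable and admits a KE metric.
\end{cor}

Our second result deals with other homogeneous bundles. Let $U$ be the tautological subbundle on $\Gr(k,N)$, and let $S^\lambda$ be the Schur functor of a partition $\lambda$.

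\begin{thm}\label{thm:bundles}
Fix $k\geq 2$ and partitions $\lambda^1,\dots,\lambda^s$, each with at most $k$ parts and of size at least $3$. Then there is a positive integer $b$ such that for every sufficiently large multiple $N$ of $b$, the zero locus of a general section of $\bigoplus_i S^{\lambda^i}U^\vee$ on $\Gr(k,N)$ is a K-semistable Fano manifold. For Pl\"ucker hyperplane sections with $k\geq 3$, one can take $b=k$.
\end{thm}

These results are asymptotic, and our bounds on $N$ are not effective. We do not decide the K-stability of general members for small $N$, or that of all smooth members.

Both theorems follow from a criterion for the K-polystability of possibly singular zero loci $X\subset\Gr(k,N)$ with a large finite symmetry group (Theorem \ref{thm:criterion}). Let us outline its proof. The variety $X$ is the quotient by $\GL_k$ of an open subset of an affine complete intersection $\tX\subset \bA^{kN}$. If $X$ is not K-polystable, then the cone over $X$ has an equivariant K-semistable degeneration, induced by a valuation with center $Z\subsetneq X$. Semistability of the cotangent sheaf of the degeneration forces $K_Z$ to be very negative. Such slope arguments were applied to degenerations of $\bP^n$ by H\"oring and Peternell \cite{HP24}, and to hypersurfaces in \cite{LX26}. The version for cones that we need is due to Xu, Zhuang and Guenancia \cite{XZ26b}.

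We then pass to the subvariety of $\bP(\tX)$ lying over $Z$. Its Fujita invariant differs from its dimension by a bounded amount. By Birkar's theorem \cite{Bir21}, it is swept out by subvarieties $F$ of bounded degree with the same Fujita invariant, and the symmetry makes them linearly nondegenerate. This information is enough to make the slope estimate sharp up to an error $O(1/N)$. On the other hand, the theorem of Ananyan and Hochster \cite{AH20} lets us construct an adjoint section on $F$ which violates the sharp estimate by $1$. The use of \cite{AH20} to study subvarieties of bounded degree in large projective spaces appears in \cite{ESS21}.

\section{K-stability and slopes}\label{sec:slopes}

We work over $\bC$. A $\bQ$-Fano variety is a klt projective variety with ample anticanonical divisor. We write $A$ for log discrepancies and $\delta$ for stability thresholds, and refer to \cite{Xu25} for the basic theory.

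\subsection{K-semistable degenerations of cones}

Let $X$ be an $n$-dimensional $\bQ$-Fano variety with $-K_X\sim rH$, where $H$ is very ample. Put $R=\bigoplus_m H^0(X,mH)$, and let $G$ be a finite group of graded automorphisms of $R$. We recall the results that we need.

\begin{thm}\label{thm:degenerations}\leavevmode
\begin{enumerate}
\item \cite{Li17, LX18, XZ21, XZ25} The normalized volume at the vertex of $\Spec R$ has a minimizer $v$, unique up to scaling. The ring $\gr_vR$ is finitely generated, and $\Spec \gr_vR$ with the induced Reeb vector $\xi$ is a K-semistable Fano cone with $A(\xi)=A(v)$. If $v$ is given by the grading of $R$, then $X$ is K-semistable.
\item \cite[Section 2]{XZ26b} For every $\eta>0$ there are rational Reeb vectors $\xi'$ arbitrarily close to $\xi$ such that the quotient log Fano pair $(D,\Delta)$ of this cone by $\xi'$ has $\delta(D,\Delta)\geq 1-\eta$.
\item \cite{Zhu21, BX19, LWX21} If $X$ is K-semistable but not K-polystable, then some $G$-invariant prime divisor $E$ over $X$ induces a special degeneration with K-semistable central fiber $\Proj \gr_ER$.
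\end{enumerate}
\end{thm}

Let $Y$ be an $(n+1)$-dimensional affine klt variety with a good $\bG_m$-action, and let $(D,\Delta)$ be the quotient log Fano pair. Let $L$ be the ample orbifold line bundle given by a positive character, and write $-(K_D+\Delta)\sim_\bQ A L$. We normalize degrees on $D$ by
\begin{equation}\label{eq:deg}
\deg M=(M\cdot L^{n-1})/(L^n).
\end{equation}
The $\bG_m$-invariant reflexive $1$-forms on $Y$ form an orbifold sheaf $\cE$ of rank $n+1$ on $D$, which contains $\Omega_D^{[1]}$. It is the canonical extension of $\cO_D$ by the orbifold cotangent sheaf of $(D,\Delta)$.

\begin{thm}[{\cite[Section 5 and Guenancia's appendix]{XZ26b}}]\label{thm:extension}
Every nonzero subsheaf of $\cE$ has slope at most $-\min\{1,\delta(D,\Delta)\}\cdot A/(n+1)$.
\end{thm}

Indeed, by \cite[Theorem 1.8]{LXZ22} there is a boundary $\Delta'\geq\Delta$ such that $(D,\Delta')$ is K-semistable and $-(K_D+\Delta')\sim_\bQ\min\{1,\delta\}AL$. The canonical extension of $(D,\Delta')$ contains $\cE$, and it is semistable by Guenancia's theorem, which extends \cite{Tia92, DGP24} to pairs.

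\subsection{The canonical class of a destabilizing center}

A rational map from a normal variety to a projective variety is defined in codimension one. Pullbacks under such maps are taken on the domain of definition and extended reflexively.

\begin{prop}\label{prop:center}
Suppose that $X$ is not K-polystable, and let $0<\rho<r/(n+1)$. Then there are an $n$-dimensional rationally connected normal projective $G$-variety $D$, a $G$-invariant ample class $L$ on $D$, and a $G$-equivariant dominant rational map $f:D\dashrightarrow Z$ to a subvariety $Z\subsetneq X$, with the following properties. Degrees are as in \eqref{eq:deg}, and $Z'\to Z$ is any resolution.
\begin{enumerate}
\item $\deg f^*H\leq 1$.
\item Every nonzero subsheaf of $\Omega_D^{[1]}$ has slope at most $-\rho$.
\item $\deg f^*(K_{Z'}+H)\leq 1-\rho(\dim Z+1)$.
\end{enumerate}
\end{prop}

\begin{proof}
Suppose first that $X$ is K-unstable. By uniqueness, the minimizer $v$ is invariant under $G\times\bG_m$. Scale it so that its minimum on $R_1$ is $1$. As $R$ is integral over $\bC[R_1]$, we have $v\geq m$ on $R_m$. The homogeneous prime ideal
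\[
I=\bigoplus_m\{s\in R_m\mid v(s)>m\}
\]
does not contain $R_1$, and it is nonzero by Theorem \ref{thm:degenerations}(1). It defines a $G$-invariant subvariety $Z\subsetneq X$. The ring $R/I$ is a subring of $\gr_vR$, and its elements of degree $m$ have weight $m$. The blow-up of the vertex of $\Spec R$ is a plt blow-up whose exceptional divisor has log discrepancy $r$, so $A(v)\geq r$.

Put $Y=\Spec\gr_vR$. The group $G$ commutes with the torus generated by $\xi$. By Theorem \ref{thm:degenerations}(2), we can choose a rational Reeb vector $\xi'$, scaled to have weight $1$ on $(R/I)_1$, whose quotient $(D,\Delta)$ satisfies
\begin{equation}\label{eq:rho}
\min\{1,\delta(D,\Delta)\}\cdot A(\xi')\geq (n+1)\rho.
\end{equation}

If $X$ is K-semistable, take $E$ as in Theorem \ref{thm:degenerations}(3). Let $Z$ be its center, with homogeneous ideal $I$, and put $Y=\Spec\gr_ER$. Let $\xi'$ be the grading by $m$. Then $R/I\subset\gr_ER$ and \eqref{eq:rho} holds, since $A(\xi')=r$.

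In both cases $(D,\Delta)$ is log Fano, so $D$ is rationally connected. The elements of $(R/I)_1$ are sections of an orbifold line bundle $L$ with $-(K_D+\Delta)\sim_\bQ A(\xi')L$. They define $f$, and their fixed part is an effective divisor equivalent to $L-f^*H$. This proves (1). Part (2) follows from Theorem \ref{thm:extension} and \eqref{eq:rho}.

For (3), put $z=\dim Z$. The total space of $H^{-1}$ over $Z'$ is proper and birational over the affine cone over $Z$. So the dominant morphism from $Y$ to this cone lifts to the total space in codimension one. A local section of $K_{Z'}+H$ is a regular $(z+1)$-form of weight $1$ on the total space. Pulling back forms gives, in codimension one, a nonzero map
\[
f^*(K_{Z'}+H)\longrightarrow \det(\cE')\otimes L,
\]
where $\cE'\subset\cE$ is the saturated subsheaf of rank $z+1$ generated by forms from the cone over $Z$. Now apply Theorem \ref{thm:extension} to $\cE'$.
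\end{proof}

\section{Varieties with large Fujita invariant}\label{sec:fujita}

\begin{defn}
Let $P$ be a smooth projective variety of positive dimension and $h$ a big and base point free divisor on it. The \emph{Fujita invariant} is
\[
a(P,h)=\min\{t\in\mathbb{R}\mid K_P+th\textrm{ is pseudo-effective}\}.
\]
It is unchanged by pulling $h$ back to a higher smooth model. For a subvariety $F$ of projective space, $a(F)$ denotes the Fujita invariant of the hyperplane class on a resolution.
\end{defn}

We always have $a(P,h)\leq\dim P+1$. Suppose that $a=a(P,h)>0$. By \cite{BCHM10}, $a$ is rational, a multiple of $K_P+ah$ is effective, and its section ring is finitely generated. We say that $(P,h)$ is \emph{adjoint rigid} if $K_P+ah$ has Iitaka dimension zero. In general $K_P+ah$ is not big, so a general fiber of its Iitaka fibration has positive dimension. Such a fiber is adjoint rigid, with Fujita invariant $a$.

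We will use the following consequence of Kawamata-Viehweg vanishing. If $S$ is the intersection of $j<\dim P$ general members of $|h|$, then
\begin{equation}\label{eq:lift}
H^0(P,K_P+(j+1)h)\longrightarrow H^0(S,K_S+h)\quad\textrm{is surjective}.
\end{equation}

\subsection{A degree bound independent of the dimension}

In fixed dimension, the relation between Fujita invariants and boundedness of Fano varieties is well known \cite{HJ17, LT17}. We reduce to that case by cutting.

\begin{prop}\label{prop:bounded}
For every $C$ there is $K$ such that $(h^{\dim P})\leq K$ whenever $(P,h)$ is adjoint rigid with $a(P,h)>1$ and $a(P,h)\geq\dim P-C$.
\end{prop}

\begin{proof}
Put $a=a(P,h)$. Choose a general divisor $\Delta\sim_\bQ ah$ with coefficients at most $\frac12$ such that $(P,\Delta)$ is terminal. By \cite{BCHM10}, the $(K_P+\Delta)$-MMP gives a birational contraction $q:P\dashrightarrow P_0$ with $K_{P_0}+q_*\Delta\sim_\bQ0$. No component of $\Delta$ is contracted, so $(P_0,q_*\Delta)$ is $\bQ$-factorial and terminal.

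If $a\leq2$, then $\dim P\leq C+2$. As $q_*\Delta$ is big, $P_0$ belongs to a bounded family by \cite[Corollary 1.2]{Bir21}. Hence $(h^{\dim P})\leq\vol(-K_{P_0})$ is bounded.

Suppose that $a>2$, so that $\dim P\geq 2$. Replacing $P$ by a higher model, we may assume that $q$ is a morphism. For a general $S\in|h|$ we have
\[
K_P+aS=q^*(K_{P_0}+aq_*S)+E\sim_\bQ E
\]
with $E$ effective and $q$-exceptional. The same holds on every higher model. It follows that the base locus of $q_*|h|$ has codimension at least $3$. Indeed, $P_0$ is smooth in codimension $2$, and the blow-up of a base component of codimension $2$ would have coefficient at most $1-a<0$ in $E$. Therefore $q(E\cap S)$ has codimension at least $2$ in $q(S)$. So $K_S+(a-1)h\sim_\bQ E|_S$ is effective and exceptional for the birational morphism $q|_S$.

Thus $(S,h)$ is adjoint rigid with Fujita invariant $a-1$. Passing from $P$ to $S$ changes neither the degree nor $\dim P-a$, and we conclude by induction.
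\end{proof}

\subsection{Subvarieties of complete intersections}

\begin{thm}[\cite{AH20}]\label{thm:AH}
Given positive integers $u,d,\eta$, there is $B$ with the following property. Any $u$ forms of degree at most $d$, in any number of variables, lie in a subalgebra generated by a homogeneous regular sequence of length at most $B$ whose zero scheme is smooth in codimension $\eta$.
\end{thm}

\begin{prop}\label{prop:gap}
Fix $K$ and $e_1,\dots,e_c\geq2$, and put $e=\sum_i(e_i-1)$. Then there is $M$ with the following property. Let $\varphi_1,\dots,\varphi_c$ be linearly independent forms of degrees $e_1,\dots,e_c$ on $\bA^m$, with $m\geq M$. Assume that the critical locus of every nonzero form in their span has codimension at least $M$. Let $F\subset\bP^{m-1}$ be a linearly nondegenerate subvariety of degree at most $K$ and codimension greater than $c$, on which all $\varphi_i$ vanish. Then
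\[
a(F)\leq\dim F-e.
\]
\end{prop}

For comparison, a smooth complete intersection of multidegree $(e_1,\dots,e_c)$ has Fujita invariant $\dim{}+1-e$.

\begin{proof}
Write $c+\kappa$ for the codimension of $F$, so $\kappa\geq1$. Nondegeneracy gives $c+\kappa\leq K$. The affine cone $\tF$ is cut out set-theoretically by forms of degree $K$, so it is a component of the zero set of $c+\kappa$ such forms. Apply Theorem \ref{thm:AH} to these forms and the $\varphi_i$, with $\eta=e+1$. We obtain a subalgebra $\Lambda$ with at most $B$ generators, where $B$ is independent of $m$.

A form in $\Lambda_+^2$ is a sum of at most $B$ products of forms of positive degree, so its critical locus has codimension at most $2B$. If $M>2B$, the $\varphi_i$ are therefore independent modulo $\Lambda_+^2$. Hence $\Lambda$ has free homogeneous generators $\varphi_1,\dots,\varphi_c,g_1,\dots,g_b$. They define a flat morphism $\pi:\bA^m\to\bA^c\times\bA^b$. Let $\Sigma$ be its critical locus. This is a cone meeting the zero fiber in codimension greater than $\eta$. By homogeneity and semicontinuity, it meets every fiber in codimension greater than $\eta$. By flatness, $\tF$ is a component of $\pi^{-1}(0\times Y)$ for an irreducible weighted cone $Y\subset\bA^b$ of codimension $\kappa$.

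We claim that a resolution of $Y$ carries a nonzero homogeneous regular top form $\omega$ with
\begin{equation}\label{eq:weight}
\operatorname{wt}(\omega)\leq \sum_{i=1}^b\deg g_i-\kappa-1.
\end{equation}
Choose a transcendence basis of $\bC(Y)$ among the $g_i$, containing as many linear forms as possible. Exactly $\kappa$ of the $g_i$ are omitted. If one of those has degree at least $2$, take the wedge product of the differentials of the basis. Otherwise, the closure $Y_1$ of the projection of $Y$ to the linear coordinates has codimension $\kappa$. It is nondegenerate because $F$ is. So $\bP(Y_1)$ has some dimension $t\geq1$ and degree at least $2$. On the normalization $S$ of a general curve section we have $H^0(K_S+h)\neq0$. By \eqref{eq:lift}, a resolution of $Y_1$ carries a regular $(t+1)$-form of weight $t$. Its product with the differentials of the nonlinear $g_i$ satisfies \eqref{eq:weight}. This proves the claim.

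Outside $\Sigma$ the morphism $\pi$ is smooth, and the standard volume forms give a relative volume form of weight $m-\sum e_i-\sum\deg g_i$. Its product with $\pi^*\omega$ is a nonzero regular top form on a resolution of $\tF\setminus\Sigma$, of weight at most
\[
m-\textstyle\sum_i e_i-\kappa-1=\dim F-e.
\]
After multiplying by a power of a linear form, we may assume that the weight equals $\dim F-e$. If $F'\to F$ is a resolution, we get a nonzero section of $K_{F'}+(\dim F-e)h$ outside the preimage of $\bP(\Sigma)$.

For large $M$ we have $\dim F\geq e+1$. A general linear section $S\subset F'$ of dimension $e+1=\eta$ avoids the preimage of $\bP(\Sigma)$. Restricting our section gives $H^0(S,K_S+h)\neq0$. By \eqref{eq:lift}, $K_{F'}+(\dim F-e)h$ is effective.
\end{proof}

\section{Zero loci with large symmetry groups}\label{sec:symmetric}

Let $V$ be a vector space of dimension $N$. The group $\GL(V)\times\GL_k$ acts on $V^{\oplus k}=V\otimes\bC^k$. Let $\Phi$ be a $\GL_k$-stable space of polynomials on $V^{\oplus k}$, with a homogeneous basis of degrees $e_1,\dots,e_c\geq2$. Let $\tX$ be its zero scheme, and let $\tX^\circ\subset\tX$ be the locus of linearly independent $k$-tuples. Put
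\[
X=\tX^\circ/\GL_k\subset\Gr(k,V).
\]
This is the zero scheme of a section of a homogeneous bundle of rank $c$.

\begin{thm}\label{thm:criterion}
Fix $k$, $e_1,\dots,e_c$ and $\epsilon>0$. The following holds for all sufficiently large $N$. Let $G\subset\GL(V)$ be a finite group preserving $\Phi$, and assume that:
\begin{enumerate}
\item $\tX$ has codimension $c$ and rational singularities;
\item the critical locus of every nonzero form in $\Phi$ has codimension at least $\epsilon N$;
\item for every action of $G$ on a rationally connected projective variety of dimension less than $\epsilon N$, the kernel of the action is irreducible on $V$.
\end{enumerate}
Then $X$ is a K-polystable $\bQ$-Fano variety.
\end{thm}

We first fix the notation for the proof. All implied constants depend only on $k$, the $e_i$ and $\epsilon$. By (1), $\tX$ is an irreducible cone with Gorenstein canonical singularities, and $\tX\setminus\tX^\circ$ has codimension at least $N-k+1-c$ in $\tX$. So for large $N$, the variety $X$ is a Gorenstein canonical Fano variety. If $H$ is the Pl\"ucker class and $e=\sum(e_i-1)$, then
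\begin{equation}\label{eq:numerics}
n=\dim X=k(N-k)-c,\qquad -K_X\sim rH,\qquad kr=kN-c-e.
\end{equation}

Suppose that $X$ is not K-polystable. Apply Proposition \ref{prop:center} with
\[
\rho=\frac r{n+1}-\frac1{N^2}=\frac1k+O(1/N).
\]
We obtain $f:D\dashrightarrow Z$. Put $z=\dim Z$ and $\kappa=n-z\geq1$, and fix a $G$-equivariant resolution $Z'\to Z$. Let $\mu_1\geq\cdots\geq\mu_k$ be the Harder-Narasimhan slopes of $f^*U^\vee$, repeated according to rank.

\begin{lem}\label{lem:slopes}
We have $\mu_i=\frac1k+O(1/N)$ for every $i$.
\end{lem}

\begin{proof}
Let $Q$ be the last Harder-Narasimhan quotient of $f^*U^\vee$. It is semistable of slope $\mu_k$ and of some rank $j\leq k$. It defines a $G$-equivariant rational map $D\dashrightarrow\Gr(j,V)$. Let $t$ be the dimension of the image. The image is rationally connected, and a subgroup acting trivially on it preserves a proper nonzero subspace of $V$. So $t\geq\epsilon N$ by (3).

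We now work in codimension one on $D$. The pullback of the cotangent bundle of $\Gr(j,V)$ is
\[
\mathcal K=\ker(Q^\vee\otimes V^\vee\longrightarrow Q^\vee\otimes Q),
\]
of rank $j(N-j)$ and degree $-jN\mu_k$. The kernel of $\mathcal K\to\Omega_D^{[1]}$ has rank $j(N-j)-t$. It has slope at most $-\mu_k$, as it lies in the semistable sheaf $Q^\vee\otimes V^\vee$. So the image of $\mathcal K$ has rank $t$ and degree at least $-(t+j^2)\mu_k$. Proposition \ref{prop:center}(2) gives
\[
\mu_k\geq\frac{t}{t+j^2}\,\rho=\frac1k+O(1/N).
\]
The lemma follows because $\sum\mu_i=\deg f^*H\leq1$.
\end{proof}

Let $P\to Z'$ be the bundle of lines in $U\otimes\bC^k$. It is rationally connected, and it maps birationally onto a subvariety of codimension $\kappa$ in $\bP(\tX)$. Let $h$ be the pullback of the hyperplane class, and put $a=a(P,h)$. Then $K_P=K_{Z'}+kH-k^2h$, and restriction to a fiber shows that $a\geq k^2$.

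Choose a divisible $m>0$ with $H^0(P,m(K_P+ah))\neq0$. This space equals
\[
H^0\big(Z',\cO(mK_{Z'}+mkH)\otimes\Sym^{m(a-k^2)}(U^\vee\otimes\bC^k)\big).
\]
By Cauchy's formula there is a partition $\lambda=(\lambda_1\geq\cdots\geq\lambda_k)$ such that
\begin{equation}\label{eq:lambda}
|\lambda|=ma,\qquad H^0(Z',\cO(mK_{Z'})\otimes S^\lambda U^\vee)\neq0.
\end{equation}
Reflexive tensor products of semistable sheaves are semistable, so the maximal slope of $S^\lambda f^*U^\vee$ is $\sum\lambda_i\mu_i$. Pulling back a nonzero section to $D$, we obtain
\begin{equation}\label{eq:section}
m\deg f^*K_{Z'}+\sum_i\lambda_i\mu_i\geq0.
\end{equation}
We use this inequality twice, first in a crude form.

\begin{prop}\label{prop:upper}
The image of $P$ is swept out by linearly nondegenerate subvarieties $F\subset\bP(V^{\oplus k})$ whose degree and codimension are $O(1)$. Moreover, $\kappa=O(1)$ and
\[
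a\leq kr-\kappa-1.
\]
\end{prop}

\begin{proof}
Proposition \ref{prop:center}(2) gives $\deg f^*K_{Z'}\leq-\rho z$. Hence $a\mu_1\geq\rho z$ by \eqref{eq:section}. Since $z\leq kN$ and $\dim P=z+k^2-1$, Lemma \ref{lem:slopes} yields $a\geq\dim P-O(1)$.

Let $P\dashrightarrow T$ be the Iitaka fibration of $K_P+ah$, where $T$ is the $\Proj$ of its section ring. It is $G$-equivariant. Let $F\subset\bP(V^{\oplus k})$ be the image of a general fiber. Then $a(F)=a$, so $\dim F\geq a-1$ and $\dim T=O(1)$. Also $z\geq\epsilon N$ by (3), so $a>1$ for large $N$. Proposition \ref{prop:bounded} now shows that $\deg F=O(1)$.

As $T$ is rationally connected, for large $N$ the kernel $G'$ of the action of $G$ on $T$ is irreducible on $V$. It preserves $F$. By Schur's lemma, the span of $F$ is $V\otimes V'$ for a subspace $V'\subset\bC^k$. A general point of $F$ has rank $k$, so $V'=\bC^k$. Thus $F$ is nondegenerate, and its codimension is less than its degree. That codimension is at least $c+\kappa$, so $\kappa=O(1)$.

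By (2), Proposition \ref{prop:gap} applies to $F$ for large $N$. Together with \eqref{eq:numerics}, it gives
\[
a=a(F)\leq\dim F-e\leq kN-1-c-\kappa-e=kr-\kappa-1.\qedhere
\]
\end{proof}

To use \eqref{eq:section} more precisely, we show that $\lambda$ is almost rectangular.

\begin{lem}\label{lem:rectangle}
We have $\lambda_i/m=a/k+O(1)$ for every $i$.
\end{lem}

\begin{proof}
Let $x=(x_1,\dots,x_k)$ be a very general point of the affine cone over the image of $P$. It is a general point of the cone $\tF$ over one of the varieties in Proposition \ref{prop:upper}. There are $O(1)$ forms of degree $O(1)$ whose zero set has $\tF$ as its only component through $x$. Expanding them along a line shows that
\[
\{y\in V\mid (x_1,\dots,x_{k-1},x_k+ty)\in\tF\textrm{ for all }t\}
\]
is a cone of codimension $O(1)$ in $V$. Put $U_i=\langle x_1,\dots,x_i\rangle$. We obtain a family of lines $\ell\subset Z$ through $[U_k]$, of dimension at least $N-O(1)$, such that every subspace parametrized by $\ell$ contains $U_{k-1}$. The strict transforms of these lines on $Z'$ pass through a very general point, so they are free. Hence $-K_{Z'}\cdot\ell\geq N-O(1)$ for a general member of the family.

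By the Borel-Weil theorem, \eqref{eq:lambda} gives a nonzero section of
\[
\cO(mK_{Z'})\otimes\bigotimes_{i=1}^k(U_i/U_{i-1})^{-\lambda_i}
\]
on the bundle of complete flags in $U$ over $Z'$. This section does not vanish at the general flag defined by $x$. Lift $\ell$ to the flag bundle by keeping $U_1,\dots,U_{k-1}$ constant. On the lift, the line bundle has degree $mK_{Z'}\cdot\ell+\lambda_k$, and this must be nonnegative. So $\lambda_k/m\geq N-O(1)$. The lemma follows because $|\lambda|/m=a\leq kN$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
Put $\theta=\deg f^*H=\sum\mu_i\leq1$. By Lemmas \ref{lem:slopes} and \ref{lem:rectangle},
\[
\frac1m\sum_i\lambda_i\mu_i=\frac ak\,\theta+\sum_i\Big(\frac{\lambda_i}m-\frac ak\Big)\Big(\mu_i-\frac1k\Big)=\frac ak\,\theta+O(1/N).
\]
Combine this with \eqref{eq:section} and Proposition \ref{prop:center}(3). Since $a\geq k$, we get
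\[
\rho(z+1)\leq1+\Big(\frac ak-1\Big)\theta+O(1/N)\leq\frac ak+O(1/N).
\]
Now $z+1=n+1-\kappa$ with $\kappa=O(1)$, and $k\rho=1+O(1/N)$. Therefore
\[
a\geq kr-\kappa-O(1/N).
\]
For large $N$ this contradicts Proposition \ref{prop:upper}.
\end{proof}

It remains to find members of our families that satisfy the hypotheses. We use the following two results.

\begin{thm}[\cite{GH19}]\label{thm:GH}
Let $\psi:\bA^u\to\bA^c$ be a polynomial map whose image lies in no proper affine subspace. For all sufficiently large $M$, the map $(x_1,\dots,x_M)\mapsto\sum_i\psi(x_i)$ is flat, and its fibers are reduced with rational singularities.
\end{thm}

\begin{thm}[\cite{KZ24}]\label{thm:KZ}
If $(\bZ/p)^u$ acts faithfully on a rationally connected variety $T$, with $p$ prime, then $u\leq\frac p{p-1}\dim T$.
\end{thm}

For $M\geq5$, the alternating group $A_M$ is simple and contains $(\bZ/3)^{\lfloor M/3\rfloor}$. So it acts trivially on every rationally connected variety of dimension less than $\frac23\lfloor M/3\rfloor$.

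\begin{proof}[Proof of Theorem \ref{thm:main} and Corollary \ref{cor:cubic}]
Let $p_d=\sum_{i=0}^Nt_i^d$, let $V=\{p_1=0\}\subset\bC^{N+1}$, and let $G=S_{N+1}$. Let $X$ be the Fano scheme of $(k-1)$-planes on
\[
W_0=\{p_{d_1}=\cdots=p_{d_s}=0\}\subset\bP(V).
\]
Write a point of $V^{\oplus k}$ as $(y_0,\dots,y_N)$ with $y_i\in\bC^k$ and $\sum y_i=0$. The forms in $\Phi$ are then the sums $\sum_iQ(y_i)$, where $Q$ is a form on $\bC^k$ of one of the degrees $d_j$.

We check the hypotheses of Theorem \ref{thm:criterion} for large $N$, with $\epsilon=\frac15$. Condition (1) follows from Theorem \ref{thm:GH}, applied to the map given by all monomials of degrees $1,d_1,\dots,d_s$. At a critical point of $\sum_iQ(y_i)$ on $V^{\oplus k}$, all the differentials $dQ(y_i)$ are equal. As $dQ$ is nonconstant, the critical locus has codimension at least $N+1-2k$. This gives (2). Condition (3) holds by Theorem \ref{thm:KZ}, because $A_{N+1}$ is irreducible on $V$. Hence $X$ is K-polystable.

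Next we show that $X$ has no nonzero vector field. The variety $\tX$ is Cohen-Macaulay and $\tX\setminus\tX^\circ$ has codimension at least $3$, so $H^1(\tX^\circ,\cO)=0$. Its direct summand $H^1(X,\mathcal End\,U)$ vanishes too. By the Atiyah sequence, a vector field on $X$ lifts to a $\GL_k$-invariant vector field on $\tX^\circ$, which extends to $\tX$ by normality. Its action on linear forms commutes with $\GL_k$, so it is given by an element of $\mathfrak{gl}(V)$. Considering functions of the first vector of the $k$-tuple, we see that this element lies in the Lie algebra $\fa$ stabilizing the ideal of $W_0$.

It suffices to show that $\fa$ consists of scalars. Use $p_2$ to write $\mathfrak{gl}(V)=\Sym^2V\oplus\bigwedge^2V$. The $G$-module $\bigwedge^2V=\mathfrak{so}(V)$ is irreducible and does not occur in $\Sym^2V$. If $\fa$ contained it, then $W_0$ would be supported on the quadric $p_2=0$. This would force $s=1$ and make $p_{d_1}$ proportional to a power of $p_2$ of exponent at least $2$, whose critical locus is a divisor. That is impossible by the computation above with $k=1$. Since $\fa$ is $G$-stable, we get $\fa\subset\Sym^2V$, and so $[\fa,\fa]\subset\fa\cap\bigwedge^2V=0$. Thus $\fa$ has at least one and at most $N$ common eigenspaces. The group $A_{N+1}$ permutes them, necessarily trivially. By irreducibility $V$ is a common eigenspace, as required.

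So $X$ is K-polystable with finite automorphism group, that is, K-stable. Near $W_0$, the Fano schemes form a flat family of Gorenstein canonical Fano varieties. The general member is smooth, being the zero locus of a general section of a globally generated bundle. It is K-stable by openness \cite{BLX22, LXZ22}, and it has a KE metric by \cite{CDS15, Tia15}. The corollary is the case $k=2$, $s=1$, $d_1=3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bundles}]
We first find a nontrivial finite irreducible group $\Gamma\subset\GL(B)$ and nonzero invariants $\sigma_i\in(S^{\lambda^i}B^\vee)^\Gamma$, such that those belonging to equal partitions are linearly independent.

Let $\Gamma$ be the group of affine transformations of $\mathbb F_p$ for a large prime $p$, and let $B$ be the irreducible summand of dimension $p-1$ of its permutation representation. The character of $B$ takes the values $0$ and $-1$ away from the identity. Let $\lambda$ be a partition of $d\geq3$. An element of order greater than $d$ has trace $O(1)$ on $S^\lambda B^\vee$. There are $O(p)$ other nontrivial elements, and each has trace $O(p^{d/2})$. Hence
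\[
\dim(S^\lambda B^\vee)^\Gamma=\frac{\dim S^\lambda B+O(p^2)+O(p^{1+d/2})}{p(p-1)}.
\]
Since $\dim S^\lambda B$ grows like $p^d$, this tends to infinity with $p$. So the $\sigma_i$ exist. For Pl\"ucker hyperplane sections we may instead take the standard representation $B$ of $\Gamma=A_{k+1}$ and a volume form on it.

Put $b=\dim B$, $V=B^{\oplus M}$ and $G=\Gamma^M\rtimes S_M$. Summing the copies of $\sigma_i$ over the $M$ summands gives a $G$-invariant section of $\bigoplus_iS^{\lambda^i}U^\vee$. The corresponding forms in $\Phi$ are the sums $\sum_{j=1}^MQ(y_j)$, where $y_j\in B^{\oplus k}$ and $Q$ ranges over the forms in a fixed space of polynomials. So condition (1) of Theorem \ref{thm:criterion} holds for large $M$ by Theorem \ref{thm:GH}. The critical locus of each nonzero sum has codimension at least $M$, which gives (2) with $\epsilon=\frac1{5b}$.

For (3), let $G'$ be the kernel of an action on a rationally connected variety of dimension less than $M/5$. For large $M$ it contains $A_M$, by Theorem \ref{thm:KZ}. Being normal, it also contains every element of $\Gamma^M$ with entries $\gamma$ and $\gamma^{-1}$ in two positions and $1$ elsewhere. Under the group generated by these elements, the $M$ summands of $V$ are irreducible and pairwise nonisomorphic. As $A_M$ permutes them transitively, $G'$ is irreducible on $V$.

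Therefore this zero locus is K-polystable for large $M$. The general zero locus is smooth, and it is K-semistable by openness \cite{BLX22}.
\end{proof}

\begin{thebibliography}{BCHM10}

\bibitem[AGP06]{AGP06} C. Arezzo, A. Ghigi and G. P. Pirola, \emph{Symmetries, quotients and K\"ahler-Einstein metrics}, J. Reine Angew. Math. 591 (2006).

\bibitem[AH20]{AH20} T. Ananyan and M. Hochster, \emph{Small subalgebras of polynomial rings and Stillman's conjecture}, J. Amer. Math. Soc. 33 (2020).

\bibitem[BCHM10]{BCHM10} C. Birkar, P. Cascini, C. Hacon and J. McKernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. 23 (2010).

\bibitem[Bir21]{Bir21} C. Birkar, \emph{Singularities of linear systems and boundedness of Fano varieties}, Ann. of Math. 193 (2021).

\bibitem[BLX22]{BLX22} H. Blum, Y. Liu and C. Xu, \emph{Openness of K-semistability for Fano varieties}, Duke Math. J. 171 (2022).

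\bibitem[BX19]{BX19} H. Blum and C. Xu, \emph{Uniqueness of K-polystable degenerations of Fano varieties}, Ann. of Math. 190 (2019).

\bibitem[CDG26]{CDG26} L. Campo, K. DeVleming and T. Duarte Guerreiro, \emph{K-stability of complete intersections}, arXiv:2608.09293.

\bibitem[CDS15]{CDS15} X. Chen, S. Donaldson and S. Sun, \emph{K\"ahler-Einstein metrics on Fano manifolds, I--III}, J. Amer. Math. Soc. 28 (2015).

\bibitem[DGP24]{DGP24} S. Druel, H. Guenancia and M. P\u{a}un, \emph{A decomposition theorem for $\bQ$-Fano K\"ahler-Einstein varieties}, arXiv:2008.05352.

\bibitem[ESS21]{ESS21} D. Erman, S. Sam and A. Snowden, \emph{Strength and Hartshorne's conjecture in high degree}, Math. Z. 297 (2021).

\bibitem[Fuj17]{Fuj17} K. Fujita, \emph{Examples of K-unstable Fano manifolds with the Picard number 1}, Proc. Edinb. Math. Soc. 60 (2017).

\bibitem[GH19]{GH19} I. Glazer and Y. Hendel, \emph{On singularity properties of convolutions of algebraic morphisms}, Selecta Math. 25 (2019).

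\bibitem[HJ17]{HJ17} C. Hacon and C. Jiang, \emph{On Fujita invariants of subvarieties of a uniruled variety}, Algebr. Geom. 4 (2017).

\bibitem[HP24]{HP24} A. H\"oring and T. Peternell, \emph{Klt degenerations of projective spaces}, arXiv:2403.05250.

\bibitem[KZ24]{KZ24} J. Koll\'ar and Z. Zhuang, \emph{Essential dimension of isogenies}, arXiv:2402.15362.

\bibitem[Li17]{Li17} C. Li, \emph{K-semistability is equivariant volume minimization}, Duke Math. J. 166 (2017).

\bibitem[LT17]{LT17} B. Lehmann and S. Tanimoto, \emph{On the geometry of thin exceptional sets in Manin's conjecture}, Duke Math. J. 166 (2017).

\bibitem[LWX21]{LWX21} C. Li, X. Wang and C. Xu, \emph{Algebraicity of the metric tangent cones and equivariant K-stability}, J. Amer. Math. Soc. 34 (2021).

\bibitem[LX18]{LX18} C. Li and C. Xu, \emph{Stability of valuations: higher rational rank}, Peking Math. J. 1 (2018).

\bibitem[LX26]{LX26} K. Liu and H. Xu, \emph{K\"ahler-Einstein metrics on quartic hypersurfaces}, arXiv:2611.38927.

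\bibitem[LXZ22]{LXZ22} Y. Liu, C. Xu and Z. Zhuang, \emph{Finite generation for valuations computing stability thresholds and applications to K-stability}, Ann. of Math. 196 (2022).

\bibitem[Tia92]{Tia92} G. Tian, \emph{On stability of the tangent bundles of Fano varieties}, Internat. J. Math. 3 (1992).

\bibitem[Tia00]{Tia00} G. Tian, \emph{Canonical metrics in K\"ahler geometry}, Birkh\"auser, 2000.

\bibitem[Tia15]{Tia15} G. Tian, \emph{K-stability and K\"ahler-Einstein metrics}, Comm. Pure Appl. Math. 68 (2015).

\bibitem[Xu25]{Xu25} C. Xu, \emph{K-stability of Fano varieties}, Cambridge University Press, 2025.

\bibitem[XZ21]{XZ21} C. Xu and Z. Zhuang, \emph{Uniqueness of the minimizer of the normalized volume function}, Camb. J. Math. 9 (2021).

\bibitem[XZ25]{XZ25} C. Xu and Z. Zhuang, \emph{Stable degenerations of singularities}, J. Amer. Math. Soc. 38 (2025).

\bibitem[XZ26a]{XZ26a} C. Xu and Z. Zhuang, \emph{Open problems in K-stability of Fano varieties}, arXiv:2601.15576.

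\bibitem[XZ26b]{XZ26b} C. Xu and Z. Zhuang, \emph{Stable degeneration, non-degenerate forms, and Kaledin's conjecture}, with an appendix by H. Guenancia, arXiv:2606.02401.

\bibitem[Zhu21]{Zhu21} Z. Zhuang, \emph{Optimal destabilizing centers and equivariant K-stability}, Invent. Math. 226 (2021).

\end{thebibliography}

\end{document}
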